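# Robust Strange Nonchaotic Attractor in an Unforced Cascade Model of Turbulent Reactive Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strange nonchaotic attractor (SNA) occurs for an open set of unforced systems. The systems model an acoustic mode coupled in both directions to an infinite cascade of pairing vortices. The SNA survives every small coupling among the stages and attracts almost every initial state. For self-similar feedback, the spectrum is purely singular continuous, and the Fourier sums of the pressure grow with exponents strictly between 1 and 2. No finite-dimensional smooth flow has this kind of robustness.

*Introduction*—A strange nonchaotic attractor has fractal geometry but no positive Lyapunov exponent [1]. Thonti *et al.* [2] reported such a state in an unforced turbulent combustor. Their evidence consists of the 0–1 test, a correlation dimension of 2.89, and a Fourier sum whose squared modulus grows as $T^{1.49}$. These estimates come from a finite record at one operating point. They leave open whether an unforced system can have an SNA that persists when its couplings change.

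We show that it can, and that the mechanism is the presence of many time scales. In a separated shear layer, vortices merge in pairs, and each merger halves the dominant frequency [3]. Pairing is driven by subharmonic resonance [4], which is a stable locking. An unending sequence of such lockings is aperiodic, although each of them is robust.

Rigorous theory of SNAs has concentrated on quasiperiodic forcing [5], and Grebogi *et al.* [1] already argued that perturbations breaking this structure destroy them. An autonomous example [6] was disputed [7], and later evidence is numerical [8] or observational [2,9]. The closest example is the self-oscillator of Jalnine and Kuznetsov [10]. It was studied numerically, and a no-slip constraint fixes its irrational frequency ratio. Pikovsky *et al.* [11] found singular continuous spectra in autonomous dissipative flows, but only at accumulation points of bifurcations. Kaneko [12] found spatial period doubling in open-flow lattices. To our knowledge, no earlier work proves an SNA, or a singular continuous spectrum on one, for an open set of unforced systems.

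In this letter, we construct the attractor and its basin, and bound its Lyapunov exponent and dimension. We then determine its spectral type and the growth of its Fourier sums. The results concern a phase model. We do not derive it from the reactive flow equations or claim that it describes the state observed in Ref. [2].

*Model*—As in other models of turbulent combustors [13], we describe each subsystem by a phase in $\mathbb T=\mathbb R/2\pi\mathbb Z$. The acoustic mode has phase $\varphi_0$, and the pressure is $p'=\cos\varphi_0$. The $n$th pairing stage has phase $\varphi_n$ and natural frequency $\omega_n=2^{-n}$. The equations are

$$
\dot\varphi_0=1+g_0(\varphi),\qquad
\dot\varphi_n=\omega_n\left[1+\sin(\varphi_{n-1}-2\varphi_n)+g_n(\varphi)\right],\quad n\ge1. \tag{1}
$$

The sine is the phase part of the resonant drive $A_{n-1}\bar A_n$ acting on a subharmonic $A_n$ of fixed modulus. The couplings $g_n$ are arbitrary continuous functions on $\mathbb T^\infty$, with the product topology. In particular, $g_0$ is the feedback of the reacting vortices on the sound. Writing $\mathrm{Lip}_m$ for the Lipschitz constant in $\varphi_m$, we set

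$$
\|g\|=\sup_{n\ge0}\Big(\sup|g_n|+\sum_{m\ge0}\mathrm{Lip}_m\,g_n\Big).
$$

Thus each perturbation is measured relative to the frequency of the stage it acts on. If $\|g\|<\infty$, the field is Lipschitz in the distance $\|\varphi-\tilde\varphi\|_\infty=\sup_n|\varphi_n-\tilde\varphi_n|$ and generates a flow $\Phi_t$. Compactness and uniqueness make this flow continuous in the product topology.

To measure geometry, we give stage $n$ an amplitude $\rho^n$, with $0<\rho<1$, and put

$$
d(\varphi,\tilde\varphi)=\sup_n\rho^n|\varphi_n-\tilde\varphi_n|,\qquad D=1+\frac{\ln2}{\ln(1/\rho)}.
$$

For the spectral results, we take

$$
g_0=b\Big[\sum_{n\ge1}r^n\cos\varphi_n+k_0\Big],\qquad g_n=k_n\quad(n\ge1), \tag{2}
$$

where $\frac12\le r\le\frac23$ and $0<b\le\eta$. The $k_n$ are any continuous functions with

$$
\sup|k_n|<\eta,\qquad \mathrm{Lip}_m\,k_n\le\eta\,\big(r^m+4^{-|m-n|}\big)\qquad(n,m\ge0).
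$$

This class contains an open ball of couplings in the corresponding weighted norm. The value $r=\frac12$ is the self-similar case, in which every stage modulates the acoustic phase with the same amplitude $b$.

*Results*—Below, $c$ and $C$ denote positive constants that may change from line to line. They are absolute, apart from dependence on $\rho$ in statements about $d$. A subscript $b$ allows dependence on $b$.

**Theorem 1.** *If $\|g\|\le1/100$, then Eq. (1) has a compact invariant set $\mathcal A$ with the following properties.*

1. *$\mathcal A$ is homeomorphic to the dyadic solenoid. Its orbits are dense in it and nonperiodic, and it carries a unique invariant probability measure $\mu$.*
2. *Almost every initial state, for the product Lebesgue measure, converges to $\mathcal A$ and has time averages given by $\mu$. So does every state within $\|\cdot\|_\infty$-distance $1/30$ of $\mathcal A$.*
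3. *On $\mathcal A$, the topological entropy and the largest Lyapunov exponent in $\|\cdot\|_\infty$ are zero.*
4. *$\mathcal A$ has topological dimension 1 and Hausdorff dimension at least $D>1$ in the metric $d$.*

**Theorem 2.** *There is an absolute $\eta>0$ such that the following holds for all couplings (2). For $\rho\ge r$, the Hausdorff, box-counting and correlation dimensions of $\mathcal A$ equal $D$. The flow on $(\mathcal A,\mu)$ is weakly mixing, that is, it has no nonconstant eigenfunction.*

In a periodically or quasiperiodically forced system, the forcing phase provides an eigenfunction. Hence no measurable change of state variables turns this attractor into that of such a system.

The spectral test of Refs. [2,14] uses the Fourier sum

$$
X(\Omega,T)=\int_0^Tp'(t)e^{i\Omega t}\,dt .
$$

Let $I=[\frac12,2]$, let $\nu$ be the power spectral measure of $p'$, and let $\langle\cdot\rangle$ denote the $\mu$-average.

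**Theorem 3.** *For small enough absolute $\eta$, all couplings (2) with $r=\frac12$ have the following properties, with exponents*

$$
1<\gamma_-=2-Cb<\gamma_+=2-\frac{cb^2}{\ln(1/b)}<2 .
$$

1. *Every zero-mean observable in $L^2(\mu)$ has purely singular continuous spectrum.*
2. *For every orbit on $\mathcal A$ and every $T$ above an absolute constant,*
$$
c_bT^{\gamma_-}\le\max_{\Omega\in I}|X(\Omega,T)|^2\le CT^{\gamma_+}. \tag{3}
$$
3. *We have $\nu(I)>0$. For $\nu$-almost every fixed $\Omega\in I$, the same bounds hold for $\langle|X(\Omega,T)|^2\rangle$ at all large $T$.*
4. *For Lebesgue-almost every $\Omega\in I$, the growth rate in the 0–1 test is at most $2-\gamma_-<1$.*

*a. The attractor.* The exactly locked states form the dyadic solenoid

$$
\mathcal S=\{\xi\in\mathbb T^\infty:\ \xi_{n-1}=2\xi_n\text{ for all }n\ge1\}.
$$

This compact group is locally an interval times a Cantor set. The flow $(\sigma_\tau\xi)_n=\xi_n+\omega_n\tau$ on it is minimal, has no periodic orbit, and has Haar measure $d\xi$ as its only invariant probability measure. We continue its orbits by a supremum-norm argument of the kind used for weakly coupled networks [15].

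Let $\|g\|\le\varepsilon$ with $0<\varepsilon\le1/100$. We use the increment $\tau$ of $\varphi_0$ as time, and write $\varphi_n=\xi_n+\omega_n\tau+x_n$ with $\xi\in\mathcal S$ and $x_0=0$. Then

$$
\frac{dx_n}{d\tau}=\omega_n\left[\sin(x_{n-1}-2x_n)+h_n(\varphi)\right],\qquad
h_n=\frac{g_n-g_0-g_0\sin(\varphi_{n-1}-2\varphi_n)}{1+g_0}. \tag{4}
$$

Here $|h_n|\le4\varepsilon$, and $\Lambda_{nm}=\mathrm{Lip}_m h_n$ satisfies

$$
\Lambda_{nm}\le\frac{\mathrm{Lip}_mg_n+(2+\varepsilon)\mathrm{Lip}_mg_0+\varepsilon(\mathbf 1_{m=n-1}+2\cdot\mathbf 1_{m=n})}{(1-\varepsilon)^2},\qquad
\sum_m\Lambda_{nm}\le0.07. \tag{5}
$$

Let $5\varepsilon\le\delta\le0.1$. If $|x_{n-1}|\le\delta$ and $x_n=\delta$, the bracket in Eq. (4) is at most $-\sin\delta+4\varepsilon<0$. The case $x_n=-\delta$ is symmetric. Hence the condition $|x_1|,\dots,|x_n|\le\delta$ persists in forward time, whatever the later stages do. When it holds with $\delta=0.1$, we call these stages *locked*.

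Consider two solutions $x,\tilde x$, written around $\xi,\tilde\xi$. Their difference $u=\tilde x-x$ obeys

$$
\frac{du_n}{d\tau}=\omega_n\left[c_n(u_{n-1}-2u_n)+e_n\right],\qquad
|e_n|\le\sum_m\Lambda_{nm}|\tilde\varphi_m-\varphi_m|, \tag{6}
$$

where $c_n$ is an average of cosines. If stages $1,\dots,n$ of both solutions are locked, then $c_n\ge\cos0.3>0.95$. Variation of constants then gives the *averaging property*: $u_n(\tau)$ is a weighted average of its initial value and of earlier values of

$$
y_n=\tfrac12u_{n-1}+\frac{e_n}{2c_n},\qquad |y_n|\le\tfrac12|u_{n-1}|+|e_n|.
$$

The weight of the initial value tends to zero as time advances. Therefore

$$
U_n\le\tfrac12U_{n-1}+\sum_m\Lambda_{nm}\big(U_m+|\tilde\xi_m-\xi_m|\big),\qquad U_0=0. \tag{7}
$$

This holds with $U_n=\sup_{\tau\in\mathbb R}|u_n|$ if both solutions are locked for all time. By dominated convergence, it also holds with $U_n=\limsup_{\tau\to\infty}|u_n|$ if every stage of both eventually locks. When $\tilde\xi=\xi$, it gives $\sup U_n\le0.57\sup U_n$, so all $U_n$ vanish.

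Fix $\xi$ and start solutions from $x=0$ at times $\tau=-1,-2,\dots$. By the Arzelà–Ascoli theorem, a subsequence converges coordinatewise to a solution $x^\xi$ on $\mathbb R$ with $|x^\xi_n|\le5\varepsilon$. By Eq. (7), it is the only solution around $\xi$ that is locked for all time. Compactness and uniqueness show that $H(\xi)=\xi+x^\xi(0)$ is continuous. It is injective, because distinct points of $\mathcal S$ with the same $\xi_0$ differ by $\pi$ in some coordinate.

Set $\mathcal A=H(\mathcal S)$. Uniqueness also gives

$$
\Phi_{t(\tau,\xi)}H(\xi)=H(\sigma_\tau\xi),\qquad
t(\tau,\xi)=\int_0^\tau w(\sigma_s\xi)\,ds,\qquad w=\frac1{1+g_0\circ H}.
$$

The flow on $\mathcal A$ is thus a continuous time change of $\sigma$. Its unique invariant probability measure is the image of $w\,d\xi/\bar w$, where $\bar w=\int w\,d\xi$. This proves Theorem 1(1).

*b. Basin of attraction.* Suppose that every stage of an orbit eventually locks. The successive lockings select a point $\xi\in\mathcal S$, and Eq. (7) gives $\varphi(\tau)-H(\sigma_\tau\xi)\to0$ coordinatewise. Unique ergodicity then gives the time averages. A state within $1/30$ of $\mathcal A$ is locked from the start, because aligning $\xi_0$ with $\varphi_0$ gives $|x_n|\le\frac1{20}+\frac32\cdot\frac1{30}=0.1$. It remains to show that almost every orbit locks.

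Let $\delta=0.1$, and suppose that the stages below $n$ are locked. There are two choices of $\xi_n$, differing by $\pi$. For $\delta\le|x_n|\le\pi/2-\delta$, Eq. (4) drives $x_n$ toward zero at speed at least $\omega_n(\sin\delta-0.04)>0$. So either stage $n$ locks, or $|x_n-\pi/2|\le\delta$ at all later times for one choice of $\xi_n$. Let $B_n$ be the closed set of initial states for which the stages below $n$ are locked and the second alternative holds for all $\tau\ge0$.

Suppose that two states in $B_n$ have the same $\xi_n$ and differ only in $\varphi_n$, with $u_n(0)>0$. In Eq. (6), we now have $c_n\le-0.95$, while $c_m\ge0.95$ for $m<n$ and $|c_m|\le1$ for $m>n$. Consider the inequalities

$$
|u_m|\le0.2\,u_n\quad(m<n),\qquad |u_m|\le u_n\quad(m>n).
$$

While they hold, $|e_m|\le0.07u_n$, and hence

$$
\frac{du_n}{d\tau}\ge1.64\,\omega_nu_n,\qquad
\Big|\frac{du_m}{d\tau}\Big|\le1.535\,\omega_nu_n\quad(m>n).
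$$

Integration gives $|u_m|\le0.94u_n$ for $m>n$. Since $u_n$ increases, the averaging property gives $|u_m|\le0.17u_n$ for $m<n$. The inequalities therefore hold forever, and $u_n$ grows exponentially. This contradicts $u_n\le2\delta$. Each circle in the $\varphi_n$ direction thus meets $B_n$ in at most two points, and $B_n$ is null by Fubini's theorem.

Finally, set the components $n>N$ of the field (1) to zero. For each fixed tail, the resulting field on $\mathbb T^{N+1}$ has divergence at most 3 in modulus. Its flow therefore changes measure by a factor of at most $e^{3|t|}$. By Gronwall's inequality, these flows converge uniformly to $\Phi_t$ as $N\to\infty$, so $\Phi_t$ obeys the same bound. The exceptional set $\bigcup_{n,k\in\mathbb N}\Phi_k^{-1}B_n$ is therefore null. This proves Theorem 1(2).

*c. Lyapunov exponent.* Let $\varphi\in\mathcal A$ and $s=\|\tilde\varphi-\varphi\|_\infty\le1/30$. Moving $\varphi$ along its orbit for a time $O(s)$ makes the two acoustic phases equal. Both states are then locked around the same $\xi$, and $\|u(0)\|_\infty\le Cs$.

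Since $|y_n|\le0.57\|u\|_\infty$, the averaging property gives $\|u(\tau)\|_\infty\le\|u(0)\|_\infty$. The physical times at which the two orbits reach a given $\tau$ consequently differ by at most $Cs\tau$. All speeds are bounded, so

$$
\|\Phi_t\tilde\varphi-\Phi_t\varphi\|_\infty\le C(1+t)\,\|\tilde\varphi-\varphi\|_\infty .
$$

The flow direction is neutral, so the largest exponent is zero.

The isometric flow $\sigma$ has zero entropy, and a time change only rescales the entropy of an invariant measure [16]. As $\mu$ is the only invariant measure, the topological entropy is zero. This proves Theorem 1(3).

*d. Feedback on the acoustic period.* For the couplings (2), we have $\|g\|\le6\eta$. Hence $|x_n^\xi|\le30\eta$, and Eq. (5) gives $\Lambda_{nm}\le C\eta(r^m+4^{-|m-n|})$.

Suppose that $\tilde\xi_N=\xi_N$, so that all earlier coordinates also agree. The increasing weights $v_m=r^N+\min(1,3^{m-N})$ satisfy

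$$
\sum_mr^mv_m\le8r^N\le8v_n,\qquad
\sum_m4^{-|m-n|}v_m\le7v_n,\qquad
|\tilde\xi_m-\xi_m|\le\pi v_m .
$$

The second bound uses $v_m\le3^{|m-n|}v_n$. By Eq. (7), the finite number $W=\sup_n U_n/v_n$ obeys $W\le W/2+C\eta(W+\pi)$. For small $\eta$, it follows that

$$
|x_n^{\tilde\xi}-x_n^\xi|\le C\eta\,v_n. \tag{8}
$$

We insert this into Eq. (2), using $|x_m|\le30\eta$ for $m>N$ and $w=1+O(\eta)$. The result is

$$
w(\tilde\xi)-w(\xi)=-br^N\Big[\sum_{j\ge1}r^j\big(\cos\tilde\xi_{N+j}-\cos\xi_{N+j}\big)+O(\eta)\Big].
$$

In particular,

$$
|w(\tilde\xi)-w(\xi)|\le5br^N\qquad\text{whenever }\tilde\xi_N=\xi_N. \tag{9}
$$

Now let $\tau_N=2\pi\,2^N$ and $\tilde\xi=\sigma_{\tau_N}\xi$. Then $\tilde\xi_{N+j}=\xi_{N+j}+2^{1-j}\pi$, so

$$
w(\sigma_{\tau_N}\xi)-w(\xi)=br^{N+1}\big[2\cos\xi_{N+1}+E\big],\qquad
|E|\le\frac{\pi r}{2-r}+C\eta\le\frac\pi2+C\eta .
$$

Note that $2\cos\frac12-\frac\pi2>0.18$.

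Let $\Delta_N(\xi)=t(\tau_N,\xi)$ be the duration of $2^N$ acoustic cycles. The derivative of $\Delta_N(\sigma_s\xi)$ in $s$ is the difference just computed, evaluated at $\sigma_s\xi$. Hence

$$
\frac{br^N}{16}\le\Big|\frac d{ds}\Delta_N(\sigma_s\xi)\Big|\le5br^N. \tag{10}
$$

The upper bound always holds. The lower bound holds, with constant sign, while $(\sigma_s\xi)_{N+1}$ stays within $\frac12$ of $0$ or of $\pi$.

*e. Correlation dimension.* Given $\xi,\tilde\xi\in\mathcal S$, choose $|s|\le\pi$ with $(\sigma_s\tilde\xi)_0=\xi_0$. Let $N\le\infty$ be the last index at which $\sigma_s\tilde\xi$ and $\xi$ agree. They differ by $\pi$ at index $N+1$. Coordinates $0$ and $N+1$ therefore give, for every $g$ in Theorem 1,

$$
d(H\xi,H\tilde\xi)\ge\max(|s|,\rho^{N+1}).
$$

For fixed $\xi$, the set of $\tilde\xi$ with $|s|\le R\le\pi$ and $N\ge k$ has Haar measure $2^{-k}R/\pi$. A ball of radius $R$ centered on $\mathcal A$ thus has $\mu$-measure at most $CR^D$. The mass distribution principle proves Theorem 1(4).

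For the couplings (2) and $\rho\ge r$, Eq. (8) and the boundedness of the speeds give the reverse estimate $d(H\xi,H\tilde\xi)\le C(|s|+\rho^{N+1})$. Small balls then have measure between $cR^D$ and $CR^D$, so all three dimensions in Theorem 2 equal $D$.

*f. Singular continuous spectrum.* From now on, we identify $\mathcal A$ with $\mathcal S$ through $H$. We first exclude spectral lines, using the classical rigidity criterion [17].

Suppose that $f\circ\Phi_t=e^{i\lambda t}f$ with $\lambda\ne0$. By ergodicity, we may assume $|f|=1$. Since $\sigma_{\tau_N}$ tends to the identity,

$$
e^{i\lambda\Delta_N}=\frac{f\circ\sigma_{\tau_N}}{f}\longrightarrow1\quad\text{in }L^2(d\xi).
$$

The same holds after composition with any $\sigma_{s_N}$. Choose $s_N=ar^{-N}\le2^N$, where $a=\min\big(1,1/(5b|\lambda|)\big)$. On the set $\xi_{N+1}\in[-\frac12,0]$, which has measure $1/4\pi$, Eq. (10) gives

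$$
\frac{ab|\lambda|}{16}\le\big|\lambda(\Delta_N\circ\sigma_{s_N}-\Delta_N)\big|\le1 .
$$

The two exponentials therefore cannot both tend to 1. This completes the proof of Theorem 2.

For the rest of the letter, $r=\frac12$. We exclude absolutely continuous spectrum by the weak-limit method of Frączek and Lemańczyk [18]. Let $w_N$ be the conditional average of $w$ given $\xi_N$. By Eq. (9), $|w-w_N|\le5b2^{-N}$. In time $\tau_N$, the phase $\xi_N$ makes one full turn, so $w_N$ integrates to $T_N=\bar w\tau_N$. Hence $\Gamma_N=\Delta_N-T_N$ satisfies

$$
|\Gamma_N|\le10\pi b,\qquad \Phi_{T_N}\xi=\Phi_{-\Gamma_N(\xi)}\,\sigma_{\tau_N}\xi .
$$

Pass to a subsequence along which the joint law of $(\Gamma_N(\xi),\xi)$ under $d\xi$ converges. By Eq. (10), $\Gamma_N\circ\sigma_s-\Gamma_N\to0$ uniformly for each $s$. The limit law is therefore invariant under $\sigma$ acting on the second factor. By unique ergodicity, it is a product $P\times d\xi$, where $P$ has compact support. Testing on continuous functions shows that the operators $V_tf=f\circ\Phi_t$ on $L^2(\mu)$ satisfy

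$$
V_{T_N}\longrightarrow\int V_{-s}\,dP(s)\quad\text{weakly}.
$$

If $f$ has an absolutely continuous spectral measure $\nu_f$, then $V_{T_N}f\to0$ weakly by the Riemann–Lebesgue lemma. Thus $\int|\hat P|^2d\nu_f=0$. But $\hat P$ is entire with $\hat P(0)=1$, so its zeros are countable and $f=0$. Together with weak mixing, this proves Theorem 3(1).

*g. Upper bound on Fourier sums.* We show that a fixed fraction of the sum cancels at every scale. Such cancellation is also the basis of quantitative weak mixing for substitution flows [19]. For $\Omega\in I$, set

$$
Y_\pm(\xi,L)=\int_0^Le^{i[\Omega t(\tau,\xi)\pm\tau]}\,d\tau .
$$

Integration by parts in $X$ gives

$$
|X(\Omega,T)|\le4+|Y_+(\xi,L)|+|Y_-(\xi,L)|,\qquad L=\tau(T)\le2T. \tag{11}
$$

Fix $\Omega$ and the sign. Let $M(L)$ be the supremum of $|Y_\pm(\xi,L')|$ over all $\xi$ and all $L'\le L$. It bounds the integral over any interval of length at most $L$. Pairing $\tau$ with $\tau+\tau_N$ gives

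$$
Y_\pm(\xi,\tau_{N+1})=\int_0^{\tau_N}e^{i[\Omega t(\tau,\xi)\pm\tau]}A(\tau)\,d\tau,\qquad
A=1+e^{i\beta},\quad\beta(\tau)=\Omega\Delta_N(\sigma_\tau\xi).
$$

By Eq. (10), $|d\beta/d\tau|\le10b2^{-N}$, so $A$ has total variation at most $20\pi b\le1$.

During $[0,\tau_N]$, coordinate $N+1$ sweeps a half circle. There is therefore a subinterval of length $2^N$ on which $\beta$ is monotone, has speed at least $b2^{-N}/32$, and varies by less than 1. On at least half of this subinterval, $\beta$ is at distance at least $b/128$ from $2\pi\mathbb Z$, so that $|A|\le2\cos(b/256)$. Consequently,

$$
\int_0^{\tau_N}|A|\,d\tau\le2\tau_N(1-c_1b^2)
$$

with an absolute $c_1>0$.

Split $[0,\tau_N]$ into $2^j$ pieces of length $\ell=\tau_{N-j}$. Integration by parts bounds the contribution of each piece by $M(\ell)\big(\ell^{-1}\!\int|A|+2\,\mathrm{Var}A\big)$, with the integral and variation taken on that piece. Summing gives

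$$
|Y_\pm(\xi,\tau_{N+1})|\le2^{j+1}M(\ell)\big(1-c_1b^2+2^{-j}\big).
$$

An interval of length at most $\tau_{N+1+j}$ consists of at most $2^j$ windows of length $\tau_{N+1}$ and one remainder. The remainder contributes at most $2^{j+1}M(\ell)$. Let $j$ be the least integer with $2^{1-j}\le c_1b^2/2$. Then

$$
M(\tau_{n+2j+1})\le2^{2j+1}\big(1-c_1b^2/2\big)M(\tau_n)\qquad(n\ge0). \tag{12}
$$

Since $j\le C\ln(1/b)$, iteration gives $M(L)\le CL^{\gamma_+/2}$ for $L\ge1$. With Eq. (11), this proves the upper bounds in Theorem 3(2,3).

*h. Lower bound on Fourier sums and the 0–1 test.* We now show that the power is concentrated on few frequencies. Put $w_{-1}=\bar w$. The difference $w_n-w_{n-1}$ is a zero-mean function of $\xi_n$, bounded by $Cb2^{-n}$. It therefore equals $2^{-n}Q_n'(\xi_n)$, where $Q_n$ is periodic with zero mean and $|Q_n'|\le Cb$. The Cauchy–Schwarz and Parseval relations give $\sum_k|\hat Q_n(k)|\le Cb$.

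With $F_N(\theta)=\sum_{n\le N}Q_n(2^{N-n}\theta)$, we obtain

$$
t(\tau,\xi)=\bar w\tau+F_N(\xi_N+2^{-N}\tau)-F_N(\xi_N)+E_N(\tau),\qquad |dE_N/d\tau|\le5b2^{-N}.
$$

Let $a_k\ge0$ be the Fourier coefficients of $\exp\big(2\sum_k|\hat F_N(k)|e^{ik\theta}\big)$. Expanding the exponential shows that they dominate the coefficients of $e^{i\Omega F_N}$ for every $\Omega\in I$. Moreover, $\sum_ka_k\le e^{Cb(N+1)}$.

The factor $e^{i\Omega E_N}$ has variation at most 1 on $[0,2^{N+1}]$. We integrate each Fourier mode by parts and use Eq. (11). For every orbit on $\mathcal A$ and every $T\le2^N$, this yields

$$
|X(\Omega,T)|\le G_N(\Omega):=4+C\sum_{\pm,k}a_k\min\Big(2^N,\frac1{|\Omega\bar w\pm1+k2^{-N}|}\Big).
$$

Each minimum has integral at most $C(N+1)$ over $I$. Hence

$$
\int_IG_N\,d\Omega\le C_b2^{\kappa N},\qquad\kappa=Cb. \tag{13}
$$

We set $\gamma_-=2-4\kappa$, which exceeds 1 for small $\eta$.

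Next, let $\Psi(\Omega)=\int_0^Te^{i\varphi_0-i\Omega t}\,dt$. Since $\dot\varphi_0=1+g_0$ and $|g_0|\le2b$, integration by parts and Plancherel's theorem give

$$
\int_{|\Omega-1|\ge1/2}|\Psi|^2d\Omega\le C(1+b^2T),\qquad\int_{\mathbb R}|\Psi|^2d\Omega=2\pi T .
$$

As $2X(\Omega,T)=\Psi(-\Omega)+\overline{\Psi(\Omega)}$, we conclude that, for small $b$ and all $T$ above an absolute constant,

$$
\int_I|X(\Omega,T)|^2d\Omega\ge T. \tag{14}
$$

Take $2^{N-1}<T\le2^N$. Equations (13) and (14) give $\max_I|X|\ge c_bT^{1-\kappa}$, which proves Theorem 3(2).

For fixed frequencies, we use the identity

$$
\langle|X(\Omega,T)|^2\rangle=\int\frac{4\sin^2[(\Omega-\lambda)T/2]}{(\Omega-\lambda)^2}\,d\nu(\lambda)\ \ge\ cT^2\,\nu\big(\{\lambda:|\lambda-\Omega|\le1/T\}\big). \tag{15}
$$

After division by $2\pi T$, the left side converges weakly to $\nu$. Thus Eq. (14) gives $\nu(I)\ge1/2\pi$.

Divide $I$ into intervals $J$ of length $2^{-N}$. Equation (15) with $T=2^N$ gives $\nu(J)^{1/2}\le C\int_JG_N$, and so $\sum_J\nu(J)^{1/2}\le C_b2^{\kappa N}$. The intervals with $\nu(J)<2^{-4\kappa N}$ therefore have total mass at most $C_b2^{-\kappa N}$. By the Borel–Cantelli lemma, $\nu$-almost every $\Omega\in I$ avoids them for all large $N$. For such $\Omega$, Eq. (15) gives $\langle|X|^2\rangle\ge cT^{2-4\kappa}$ at all large $T$. This proves Theorem 3(3).

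In continuous time, the mean square displacement of the 0–1 test [20] is $\langle|X(\Omega,T)|^2\rangle$, and its growth rate is $K=\limsup_{T\to\infty}\ln\langle|X|^2\rangle/\ln T$. By Eq. (13), Markov's inequality and the Borel–Cantelli lemma, Lebesgue-almost every $\Omega\in I$ satisfies $G_N(\Omega)\le2^{2\kappa N}$ for all large $N$. Hence $K\le4\kappa$, which proves Theorem 3(4).

*i. Finite cascades.* Infinitely many degrees of freedom are necessary for Theorem 1. Its locked states form a compact forward-invariant set with no equilibrium or periodic orbit, for every small $g$. In finite dimensions, every compact trapping region contains a recurrent orbit. Pugh's closing lemma [21] turns that orbit, if it is not already closed, into a periodic one by an arbitrarily $C^1$-small perturbation.

A finite cascade nevertheless retains the spectral signature over a long time. Stop Eq. (1) and the sum in Eq. (2) at stage $N_*$, and let the $k_n$ depend only on these stages. Paragraphs *a* and *b* then give an attracting periodic orbit consisting of $2^{N_*}$ acoustic cycles.

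Append passive stages with $g_n=0$. Equation (9) remains valid, and Eq. (10) holds for $N<N_*$. Thus Eq. (12) holds whenever $n+2j+1\le N_*$, and Eqs. (13) and (14) are unchanged. Therefore Eq. (3) holds up to $T=2^{N_*}$, with constants independent of $N_*$. As the cascade shortens, this range shrinks and the motion reduces to an ordinary limit cycle.

In summary, we have proved that an open set of unforced systems with two-way coupling has an SNA attracting almost every initial state. For the feedback (2), the attractor is weakly mixing and so contains no hidden periodic or quasiperiodic drive. For self-similar feedback, its spectrum is purely singular continuous and its Fourier sums satisfy the criterion $1<\gamma<2$ used in Ref. [2]. The model does not predict the measured values 1.49 and 2.89, and it omits amplitude dynamics and the preceding chaotic state. It does suggest a measurement: if this mechanism operates in a combustor, the flow should contain a sequence of phase-locked subharmonics that modulate the acoustic frequency.
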